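\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ree}{{\mathbb{R}^{n+1}}}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\oom}{{\overline{\Omega}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ca}{\dot{\mathscr{C}}^{\alpha}}
\newcommand{\Cv}{\dot{\mathscr{C}}^{\varphi}}
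\newcommand{\Cc}{\mathscr{C}_c^{\infty}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The H\"older Dirichlet problem in rough sets]
{One oscillation inequality, and the H\"older Dirichlet problem in rough sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet problem, H\"older spaces, capacity density condition,
elliptic measure}

\begin{abstract}
Cao, Hidalgo-Palencia, Martell, Prisuelos-Arribas and Zhao solved the
Dirichlet problem with H\"older data for real divergence form elliptic
operators in open sets $\Omega\subset\ree$, $n\ge2$, with the capacity density
condition. The solution is unique unless $\Omega$ is unbounded and its boundary
is bounded. We give a short proof of this result. A single oscillation
inequality, valid for interior and boundary balls alike, is iterated towards
large scales and gives existence, uniqueness and the H\"older bound. The only
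regularity theorem that we use is the local boundedness of subsolutions, and no
decay estimate for elliptic measure is needed.

We recover the original range of exponents and the extension to generalized
H\"older spaces. We also prove the necessity of the capacity density condition
by a direct comparison of energies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of the regularity of a boundary datum passes to the solution of a
Dirichlet problem is decided by the thickness of the complement of the domain.
For continuous data the answer is Wiener's criterion, which Littman,
Stampacchia and Weinberger \cite{LSW} extended to operators with bounded
measurable coefficients. Maz'ya \cite{Ma1} and Gariepy and Ziemer \cite{GZ}
estimated the modulus of continuity at a boundary point in terms of capacity.

For H\"older data the relevant hypothesis is the capacity density condition
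(CDC, see Definition~\ref{def:CDC}). In bounded domains the theory is developed
in \cite[Chapter~6]{HKM}, by Aikawa \cite{Ai}, and by Aikawa and Shanmugalingam
\cite{AS}. Mar\'in, Martell and Mitrea \cite{MMM} treated constant coefficient
systems in the half-space. Cao, Hidalgo-Palencia, Martell, Prisuelos-Arribas
and Zhao \cite{CHMPZ} then obtained a scale-invariant result in all open sets
with the CDC, which need not be bounded or connected. Their method was carried
over to parabolic equations in \cite{HHK}. For related work on Poisson
equations and on nonlocal operators, see \cite{Ha} and \cite{KLW}.

The purpose of this paper is to give a simpler proof of the main results of
\cite{CHMPZ}. They concern the problem
\begin{equation}\label{eq:problem}
\begin{cases}
u\in W^{1,2}_{\loc}(\Omega)\cap\Ca(\Omega),\\
Lu=0\text{ weakly in }\Omega,\\
u|_{\pom}=f\in\Ca(\pom).
\end{cases}
\end{equation}
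Here $L=-\dv(A\nabla)$, where the real measurable matrix $A$, symmetric or not,
satisfies $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and
$|A\xi\cdot\zeta|\le\Lambda|\xi||\zeta|$ almost everywhere. The space $\Ca(E)$
is defined by the seminorm
\[
\|u\|_{\Ca(E)}:=\sup_{X,Y\in E,\ X\ne Y}\frac{|u(X)-u(Y)|}{|X-Y|^\alpha}.
\]
A function in $\Ca(\Omega)$ extends continuously to $\oom$ with the same
seminorm, and $u|_\pom$ refers to this extension. We write $\omega_L^X$ for the
elliptic measure. We leave aside the trivial case in which $\pom$ has fewer
than two points.

The first result is \cite[Theorem~1.2]{CHMPZ}.

\begin{theorem}\label{thm:well}
Suppose that the open set $\Omega\subset\ree$, $n\ge2$, has the CDC, and that
\textbf{$\Omega$ is bounded or $\pom$ is unbounded}. There is
$\alpha_0\in(0,1)$, depending only on $n$, $\Lambda$ and the CDC constant, with
the following property. For $0<\alpha<\alpha_0$ and $f\in\Ca(\pom)$, problem
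\eqref{eq:problem} has exactly one solution. It is the absolutely convergent
integral
\begin{equation}\label{eq:well}
u(X)=\int_\pom f\,d\omega_L^X,\qquad X\in\Omega.
\end{equation}
It belongs to $\Ca(\oom)$ and satisfies
\begin{equation}\label{eq:bound}
\|f\|_{\Ca(\pom)}\le\|u\|_{\Ca(\Omega)}\le C_\alpha\|f\|_{\Ca(\pom)},
\end{equation}
where $C_\alpha$ depends only on $n$, $\Lambda$, the CDC constant and $\alpha$.
\end{theorem}

The remaining sets are covered by \cite[Theorem~1.5]{CHMPZ}, where
non-uniqueness is stated for non-constant data.

\begin{theorem}\label{thm:ill}
Suppose that the open set $\Omega\subset\ree$, $n\ge2$, has the CDC, and that
\textbf{$\Omega$ is unbounded and $\pom$ is bounded}. Let $\alpha_0$ be as
above. For $0<\alpha<\alpha_0$, $f\in\Ca(\pom)$ and $y_0\in\pom$, the function
\begin{equation}\label{eq:ill}
u(X)=f(y_0)+\int_\pom\big(f-f(y_0)\big)\,d\omega_L^X,\qquad X\in\Omega,
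\end{equation}
solves \eqref{eq:problem}, belongs to $\Ca(\oom)$ and satisfies
\eqref{eq:bound}. For every $f$, problem \eqref{eq:problem} has infinitely many
solutions.
\end{theorem}

\begin{remark}
As in \cite{CHMPZ}, $\alpha_0$ may be taken to be the smaller of the interior
and boundary H\"older exponents of $L$, and $t^\alpha$ may be replaced by a
growth function. Both statements are proved in Section~\ref{sec:app}.
\end{remark}

The proof in \cite{CHMPZ} starts from several known results: Wiener regularity,
the value of the total mass of $\omega_L^X$, Harnack's inequality, and the
interior and boundary H\"older estimates. It derives the decay of $\omega_L^X$
on dyadic annuli, builds the solution on Whitney balls from truncated data, and
estimates $u(X)-u(Y)$ according to the position of the two points. Uniqueness
has its own argument, and Theorem~\ref{thm:ill} has its own case analysis. We
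replace all of this, including the results quoted at the start, by the
inequality
\begin{equation}\label{eq:osc}
\osc_{B}u\le\theta\osc_{\lambda B}u+\osc_{\lambda B}f,
\end{equation}
with fixed $\theta<1<\lambda$. It holds for all balls $B$ centered in $\oom$ of
radius less than $\diam(\pom)/\lambda$. If $\theta\lambda^\alpha<1$, iterating
it outwards gives a convergent geometric series, and this is the H\"older
bound. With $f=0$ the same computation is the uniqueness theorem. The integral
formula, and the convergence of the integral, then follow from monotone
convergence.

The ingredients are classical. We prove \eqref{eq:osc} with the logarithm from
Moser's proof of De Giorgi's theorem \cite{Mo} and the test function from
Maz'ya's capacitary Poincar\'e inequality \cite{Ma2}. Inequalities of this form
are the usual route to local H\"older continuity at the boundary; see
\cite[Sections~8.9--8.10]{GT}, \cite{GZ} and \cite[Chapter~6]{HKM}. Data are
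approximated by McShane's formula \cite{Mc}. Our contribution is the
observation that \eqref{eq:osc}, used at all centers and all scales, already
contains the global theorems.

The converse result \cite[Theorem~1.10]{CHMPZ}, which extends \cite{Ai}, also
has a short proof. We need its hypothesis only for data that vanish at some
point $y_0$, for which \eqref{eq:well} and \eqref{eq:ill} agree.

\begin{theorem}\label{thm:nec}
Let $\Omega\subset\ree$, $n\ge2$, be open and let $0<\alpha<1$. Suppose that
\eqref{eq:well} solves \eqref{eq:problem} and satisfies \eqref{eq:bound}
whenever $f\in\Lip_c(\pom)$ vanishes somewhere. Then $\Omega$ has the CDC, with
a constant depending only on $n$, $\Lambda$, $\alpha$ and $C_\alpha$.
\end{theorem}

Section~\ref{sec:pre} contains the definitions and the proof of \eqref{eq:osc}.
Theorems~\ref{thm:well}, \ref{thm:ill} and \ref{thm:nec} are proved in
Sections~\ref{sec:well}, \ref{sec:ill} and \ref{sec:nec}, in that order.
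Section~\ref{sec:app} deals with the range of exponents and with growth
functions.

\section{Preliminaries and auxiliary estimates}\label{sec:pre}

\subsection{Notation}

\begin{itemize}
\item We put $d:=\diam(\pom)\in(0,\infty]$ and $\delta(X):=\dist(X,\pom)$.
\item Balls are open, and $\lambda B$ is the concentric dilate of $B$.
\item The symbol $\lesssim$ hides a constant that depends only on $n$,
$\Lambda$ and the constants in the hypotheses.
\item We write $\osc_Bg$ for the supremum minus the infimum of $g$ over the
part of $B$ where $g$ is defined. It is $0$ if that part is empty.
\item Outside $\Omega$ we extend $A$ by the identity, and functions in
$W^{1,2}_0(\Omega)$ by zero.
\end{itemize}

\subsection{Geometric framework}

For a compact subset $K$ of an open set $D$, let $\capa(K,D)$ be the infimum of
$\int|\nabla\psi|^2$ over all $\psi\in\Cc(D)$ with $\psi\ge1$ on $K$.

\begin{definition}[\textbf{Capacity density condition}]\label{def:CDC}
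The open set $\Omega$ has the CDC with constant $c_1>0$ if
\begin{equation}\label{eq:CDC}
\capa(\overline B\setminus\Omega,2B)\ge c_1r^{n-1}
\end{equation}
for every ball $B=B(x,r)$ with $x\in\pom$ and $0<r<d$.
\end{definition}

By scaling, $\capa(\overline B,2B)$ is a dimensional multiple of $r^{n-1}$, so
this is the condition used in \cite{CHMPZ}.

\subsection{PDE framework}

A function $v\in W^{1,2}_\loc(D)$ is a \emph{subsolution} in $D$ if
$\int A\nabla v\cdot\nabla\phi\le0$ for all $0\le\phi\in\Cc(D)$, and a
\emph{solution} if equality holds. We use freely the inequalities of Sobolev
and Poincar\'e, the weak maximum principle, and the fact that the positive part
of a solution is a subsolution. By Caccioppoli's inequality, the pointwise
limit of a locally bounded sequence of solutions is a solution.

The one regularity theorem that we quote is local boundedness
\cite[Theorem~8.17]{GT}: every subsolution $0\le h\in W^{1,2}(2B)$ satisfies
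\begin{equation}\label{eq:locbdd}
\operatorname*{ess\,sup}_Bh\le C(n,\Lambda)
\Big(\frac1{|2B|}\int_{2B}h^2\Big)^{1/2}.
\end{equation}
We define a solution at each point as the upper limit of its averages over
small balls. Its essential and pointwise bounds on open sets then agree.

Let us recall how elliptic measure is defined. Let $Y_0(\Omega)$ be the
completion of $\Cc(\Omega)$ in the norm $\|\nabla\cdot\|_2$. It embeds in
$L^{2^*}(\ree)$, where $2^*=2(n+1)/(n-1)$. For $F\in\Lip_c(\ree)$, the
Lax--Milgram theorem gives a unique $u_F\in F+Y_0(\Omega)$ that is a solution
in $\Omega$, and
\begin{equation}\label{eq:energy}
\|u_F\|_{L^{2^*}(\ree)}\lesssim\|\nabla u_F\|_{L^2(\ree)}
\lesssim\|\nabla F\|_{L^2(\ree)}.
\end{equation}
By the weak maximum principle, if $k\ge0$ and $F\le k$ on $\pom$, then
$u_F\le k$ in $\Omega$. The elliptic measure is the positive Radon measure on
$\pom$, of mass at most one, such that
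\begin{equation}\label{eq:omega}
u_F(X)=\int_\pom F\,d\omega_L^X,\qquad F\in\Lip_c(\ree),\quad X\in\Omega.
\end{equation}
Evaluation at $X$ is linear because solutions are continuous in $\Omega$. This
classical fact is also the interior case of Lemma~\ref{lem:osc} below.

For unbounded $\Omega$ one often defines $\omega_L^X$ as the limit of the
measures of $\Omega\cap B(0,R)$, as is done in \cite{CHMPZ}. The result is the
same. Indeed, the solutions in those sets are Galerkin approximations of $u_F$,
so they converge to $u_F$ in energy, and pointwise by \eqref{eq:locbdd}.

We do not assume that $u_F$ is continuous up to the boundary. The next
definition lets us treat it together with the solutions of \eqref{eq:problem}.

\begin{definition}[\textbf{Weak boundary values}]\label{def:bv}
Let $u$ be a solution in $\Omega$ that is bounded on bounded sets. It has
\emph{weak boundary values} $f\in\mathscr C(\pom)$ if, for both signs and every
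ball $B$,
\[
\eta\,(\pm u-k)^+\in W^{1,2}_0(\Omega)\quad\text{whenever }\eta\in\Cc(B)
\text{ and }k>\sup_{B\cap\pom}(\pm f).
\]
We then regard $u$ as a function on $\oom$, equal to $f$ on $\pom$.
\end{definition}

A solution $u\in\mathscr C(\oom)$ has weak boundary values $u|_\pom$, since
$\eta(\pm u-k)^+$ has compact support in $\Omega$. Also, $u_F$ has weak
boundary values $F|_\pom$. To see this, take $\phi_j\in\Cc(\Omega)$ converging
to $u_F-F$ in $Y_0(\Omega)$. On $\Omega$, the functions
$\eta(\pm(F+\phi_j)-k)^+$ have compact support, are bounded in $W^{1,2}$, and
converge in $L^2$ to $\eta(\pm u_F-k)^+$.

\subsection{The oscillation inequality}

In the first lemma, suprema are essential suprema.

\begin{lemma}\label{lem:growth}
Let $B$ be a ball of radius $r$. Let $v\ge0$ be a bounded subsolution in
$\Omega\cap3B$, extended by zero to $3B$, with $\eta v\in W^{1,2}_0(\Omega)$
for all $\eta\in\Cc(3B)$. Assume that $v$ vanishes on at least half of $B$, or
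that $B$ satisfies \eqref{eq:CDC}. Then
\[
\sup_Bv\le\theta\sup_{3B}v,\qquad\text{where }
\theta=\theta(n,\Lambda,c_1)\in(\tfrac12,1).
\]
\end{lemma}

\begin{proof}
By scaling and homogeneity, it suffices to show that $\sup_Bv\le\theta$ when
$r=1$ and $\sup_{3B}v<1$. Let $0\le\phi\in\Cc(3B)$. Testing with
$\phi\min\{v/\eps,1\}\in W_0^{1,2}(\Omega\cap3B)$ and dropping a non-negative
term, we get
\[
\int\min\{v/\eps,1\}\,A\nabla v\cdot\nabla\phi\le0.
\]
Since $\nabla v=0$ a.e.\ on $\{v=0\}$, letting $\eps\to0$ shows that $v$ is a
subsolution in all of $3B$.

Put $h:=-\log(1-v)\ge0$, so that $\nabla v=e^{-h}\nabla h$. Testing with
$\phi e^h$ gives
\[
\int A\nabla h\cdot\nabla\phi+\int\phi\,A\nabla h\cdot\nabla h\le0.
\]
In particular $h$ is a subsolution. The choice $\phi=\eta^2$ and the
Cauchy--Schwarz inequality give
$\|\eta\nabla h\|_2\le2\Lambda^2\|\nabla\eta\|_2$ for $\eta\in\Cc(3B)$. Hence,
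if $\mu$ is the mean of $h$ on $2B$, Poincar\'e's inequality yields
\begin{equation}\label{eq:log}
\|h-\mu\|_{W^{1,2}(2B)}\lesssim1.
\end{equation}

We claim that $\mu\lesssim1$. If $h$ vanishes on half of $B$, this is immediate
from \eqref{eq:log}. If \eqref{eq:CDC} holds, fix $\eta\in\Cc(2B)$ with
$\eta=1$ on $\overline B$, and take $g_j\in\Cc(\Omega\cap2B)$ converging to
$\eta h$ in $W^{1,2}$. Then $\mu\eta-g_j=\mu$ on $\overline B\setminus\Omega$,
so
\[
c_1\mu^2\le\lim_{j\to\infty}\int|\nabla(\mu\eta-g_j)|^2
=\int\big|\nabla\big(\eta(\mu-h)\big)\big|^2\lesssim1.
\]
Thus $\|h\|_{L^2(2B)}\lesssim1$ in both cases. By \eqref{eq:locbdd}, $h\le C$
in $B$, that is, $v\le1-e^{-C}$ in $B$.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $\Omega$ have the CDC, let $\theta$ be as in Lemma~\ref{lem:growth}, and
put $\lambda=15$. If $u$ is a solution with weak boundary values $f$, then
\eqref{eq:osc} holds for every ball $B=B(X,r)$ with $X\in\oom$ and
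$\lambda r<d$.
\end{lemma}

\begin{proof}
If $3B\subset\Omega$, put $B':=B$ and let $a=b$ be a median of $u$ on $B$.
Otherwise pick $x\in3B\cap\pom$, put $B':=B(x,4r)$, and let $a$ and $b$ be the
infimum and supremum of $f$ on $3B'\cap\pom$. In both cases $B\subset B'$ and
$3B'\subset15B$. Also $m\le a\le b\le M$, where $m$ and $M$ are the infimum and
supremum of $u$ on $15B\cap\oom$.

For $\eps>0$, Lemma~\ref{lem:growth} applies in $B'$ to $(u-b-\eps)^+$ and to
$(a-\eps-u)^+$. Letting $\eps\to0$, we obtain
\[
a-\theta(a-m)\le u\le b+\theta(M-b)\quad\text{in }B'\cap\Omega.
\]
On $B'\cap\pom$ these bounds are obvious. Hence
$\osc_Bu\le\theta(M-m)+(b-a)$, and $b-a\le\osc_{15B}f$.
\end{proof}

\section{Well-posedness of the H\"older Dirichlet problem}\label{sec:well}

In this section $\Omega$ is any open set with the CDC; the additional
hypothesis of Theorem~\ref{thm:well} enters only in Section~\ref{sec:unique}.
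Define $\alpha_0\in(0,1)$ by $\theta\lambda^{\alpha_0}=1$, and fix
$0<\alpha<\alpha_0$. Then
\[
q:=\theta\lambda^\alpha<1.
\]

\begin{proposition}\label{prop:apriori}
Let $u$ be a solution with weak boundary values $f$, where
$\|f\|_{\Ca(\pom)}\le N$. If $d=\infty$, assume that $u(X)=O(1+|X|^\alpha)$ on
$\oom$. If $d<\infty$, assume that $|u|\le Nd^\alpha$ on $\oom$. Then
\[
\|u\|_{\Ca(\oom)}\le\frac{4\lambda^\alpha}{1-q}\,N.
\]
\end{proposition}

\begin{proof}
Let $B=B(X,r)$ with $X\in\oom$ and $r>0$. If $k=0$ or $\lambda^kr<d$, then $k$
applications of \eqref{eq:osc} give
\[
\osc_Bu\le\theta^k\osc_{\lambda^kB}u
+\sum_{j=0}^{k-1}\theta^jN(2\lambda^{j+1}r)^\alpha
\le\theta^k\osc_{\lambda^kB}u+\frac{2N(\lambda r)^\alpha}{1-q}.
\]
If $d=\infty$, the first term is $O(q^k)$, and we let $k\to\infty$. If
$d<\infty$, take the least $k\ge0$ with $\lambda^{k+1}r\ge d$. The first term
is then at most $2N\theta^kd^\alpha\le2Nq^k(\lambda r)^\alpha$. In both cases
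$\osc_Bu\le4N(\lambda r)^\alpha/(1-q)$. Given $Y\in\oom$, let $r$ decrease to
$|X-Y|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:well}: Existence}\label{sec:exist}

\textbf{Step 1: Non-negative data.}
Assume that $\|f\|_{\Ca(\pom)}\le1$ and $0\le f\le d^\alpha$; the upper bound
is void if $d=\infty$. For integers $k\ge1$, the function
$\rho_k(t):=\min\{t^\alpha,kt\}$ is increasing and subadditive on $[0,\infty)$.
As $k\to\infty$, it increases uniformly to $t^\alpha$. Put
\[
F_k(X):=\min\Big\{\inf_{y\in\pom}\big(f(y)+\rho_k(|X-y|)\big),\
\big(k-\rho_1(|X|)\big)^+\Big\},\qquad X\in\ree.
\]
Then $F_k$ has compact support and $|F_k(X)-F_k(Y)|\le\rho_k(|X-Y|)$. So
$F_k\in\Lip_c(\ree)$ and $\|F_k\|_{\Ca(\ree)}\le1$. At a point $x\in\pom$ the
infimum lies between $f(x)-\sup_t(t^\alpha-\rho_k(t))$ and $f(x)$. Therefore
$F_k$ increases to $f$ on $\pom$.

By \eqref{eq:omega}, $0\le u_{F_k}\le\min\{k,d^\alpha\}$ on $\oom$, so
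Proposition~\ref{prop:apriori} gives
\begin{equation}\label{eq:uniform}
\|u_{F_k}\|_{\Ca(\oom)}\le4\lambda^\alpha/(1-q).
\end{equation}
By monotone convergence, $u_{F_k}$ increases to the function $u$ that equals
$\int f\,d\omega_L^X$ in $\Omega$ and $f$ on $\pom$. The limit is finite on
$\pom$, so by \eqref{eq:uniform} the sequence is uniformly bounded on bounded
subsets of $\oom$. Hence $u$ is finite, is a solution in $\Omega$, and obeys
the bound \eqref{eq:uniform}. In particular it solves \eqref{eq:problem}.

\smallskip
\textbf{Step 2: General data.}
Let $y_0\in\pom$. If $f$ is constant, then \eqref{eq:ill} is that constant.
Otherwise normalize $\|f\|_{\Ca(\pom)}=1$, apply Step~1 to $(f-f(y_0))^+$ and
$(f-f(y_0))^-$, and subtract. We find that the integral in \eqref{eq:ill}
converges absolutely, and that \eqref{eq:ill} solves \eqref{eq:problem} with
\[
\|f\|_{\Ca(\pom)}\le\|u\|_{\Ca(\oom)}=\|u\|_{\Ca(\Omega)}
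\le\frac{8\lambda^\alpha}{1-q}\|f\|_{\Ca(\pom)}.
\]
This is \eqref{eq:bound}. Applying Step~1 to a small positive constant, we also
see that
\begin{equation}\label{eq:null}
u_0(X):=1-\omega_L^X(\pom)\quad\text{solves \eqref{eq:problem} with }f=0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:well}: Uniqueness}\label{sec:unique}

The difference of two solutions of \eqref{eq:problem} is continuous on $\oom$,
vanishes on $\pom$, and is $O(1+|X|^\alpha)$. If $\Omega$ is bounded, it is
zero by the maximum principle. If $d=\infty$, it is zero by
Proposition~\ref{prop:apriori} with $N=0$.

In particular $u_0=0$. Thus $\omega_L^X$ is a probability measure, and
\eqref{eq:ill} reduces to \eqref{eq:well}. This proves
Theorem~\ref{thm:well}.\qed

\section{Ill-posedness of the H\"older Dirichlet problem}\label{sec:ill}

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
The assertions about \eqref{eq:ill} were proved in Section~\ref{sec:exist}. By
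\eqref{eq:null}, any multiple of $u_0$ can be added to a solution, so it
remains to check that $u_0\not\equiv0$. Take $F\in\Lip_c(\ree)$ with $F=1$ on
the compact set $\pom$. Then $1-u_0=u_F\in L^{2^*}(\Omega)$. Since $\Omega$
contains the exterior of a ball, $1\notin L^{2^*}(\Omega)$.
\end{proof}

\section{Necessity of the capacity density condition}\label{sec:nec}

The proofs in \cite{Ai,CHMPZ} pass through global and local decay properties of
elliptic measure. In \cite{CHMPZ} the last step is an argument of Ancona
\cite{An}: a potential that is bounded below on a ball must have large energy.
We apply that idea directly to $u_F$, which makes the intermediate steps
unnecessary.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $B=B(x,r)$ with $x\in\pom$ and $0<r<d$. Let $\psi\in\Cc(2B)$ satisfy
$\psi\ge1$ on $\overline B\setminus\Omega$. Put
\[
G(X):=\big(1-2|X-x|/r\big)^+,\qquad F:=G\min\{|\psi|,1\}.
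\]
Then $F=G$ outside $\Omega$. The datum $f:=F|_\pom=G|_\pom$ vanishes somewhere,
because $r<d$. It also satisfies $f(x)=1$ and
$\|f\|_{\Ca(\pom)}\le(2/r)^\alpha$.

Choose $c\in(0,1/4]$ with $C_\alpha(2c)^\alpha\le1/2$. By hypothesis,
$u_F\ge1/2$ in $B(x,cr)\cap\Omega$. Almost everywhere in
$B(x,cr)\setminus\Omega$ we have $u_F=G\ge1/2$. So \eqref{eq:energy} and
Poincar\'e's inequality give
\[
(cr)^{n-1}\lesssim\|u_F\|_{2^*}^2\lesssim\int|\nabla F|^2
\lesssim\int_{2B}\big(r^{-2}\psi^2+|\nabla\psi|^2\big)
\lesssim\int_{2B}|\nabla\psi|^2.
\]
Taking the infimum over $\psi$ proves \eqref{eq:CDC}.
\end{proof}

\section{Applications to other exponents and to growth functions}
\label{sec:app}

\subsection{The range of exponents}

For a particular operator and set, one may know H\"older estimates with a
better exponent than Lemma~\ref{lem:growth} provides. The theorems then hold up
to that exponent.

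\begin{proposition}\label{prop:range}
Let $\Omega$ have the CDC. Suppose that $\gamma\in(0,1)$ and $C_0\ge1$ have the
following properties.
\begin{enumerate}
\item[(a)] If $w$ is a solution in $B(X,s)\subset\Omega$ and $0<r\le s$, then
\[
\osc_{B(X,r)}w\le C_0(r/s)^\gamma\osc_{B(X,s)}w.
\]
\item[(b)] Let $B'=B(x,t)$ with $x\in\pom$ and $0<t<d$. If $w\ge0$ is a
solution in $\Omega\cap2B'$, continuous on the closure of this set and zero on
$2B'\cap\pom$, then
\[
w(Y)\le C_0(|Y-x|/t)^\gamma\sup_{\Omega\cap B'}w,\qquad Y\in\Omega\cap B'.
\]
\end{enumerate}
Then Theorems~\ref{thm:well} and \ref{thm:ill} hold with $\alpha_0=\gamma$, and
with $C_\alpha$ depending only on $C_0$, $\gamma$ and $\alpha$.
\end{proposition}

If $\alpha_1$ and $\alpha_2$ are the interior and boundary exponents of
\cite{CHMPZ}, then by their definition (a) and (b) hold with
$\gamma=\min\{\alpha_1,\alpha_2\}$. So we obtain the range stated there.

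\begin{proof}
We show that Lemma~\ref{lem:osc} holds for every $\lambda>1$ with
$\theta=20C_0^2\lambda^{-\gamma}$. Given $\alpha<\gamma$, a large $\lambda$
then makes $q=\theta\lambda^\alpha<1$, which is all that
Sections~\ref{sec:well} and \ref{sec:ill} require.

Let $u$, $f$ and $B=B(X,r)$ be as in that lemma. Put $R:=\lambda r<d$ and
$s:=\min\{\max\{r,\delta(X)\},R\}$. Either $s=r$ or $B(X,s)\subset\Omega$, so
by (a)
\[
\osc_Bu\le\min\{1,C_0(r/s)^\gamma\}\osc_{B(X,s)}u.
\]
It therefore suffices to prove
\begin{equation}\label{eq:range}
\osc_{B(X,s)}u\le2C_0(10s/R)^\gamma\osc_{\lambda B}u+\osc_{\lambda B}f.
\end{equation}
This is trivial if $s\ge R/10$. Otherwise there is $x\in\pom$ with
$|X-x|\le s$. The ball $B':=B(x,R/5)$ satisfies
$B(X,s)\subset B(x,2s)\subset B'$ and $\overline{3B'}\subset\lambda B$.

Let $k>\sup_{\lambda B\cap\pom}f$, $v:=(u-k)^+$ and $D:=\Omega\cap3B'$. By
Definition~\ref{def:bv}, $v\in W^{1,2}(D)$. Let $w\in v+W^{1,2}_0(D)$ be the
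solution in $D$. The weak maximum principle gives
$0\le v\le w\le\osc_{\lambda B}u$. Moreover $\eta w\in W_0^{1,2}(\Omega)$ for
$\eta\in\Cc(3B')$. Iterating Lemma~\ref{lem:growth} on small balls shows that
$w$ tends to zero at each point of $3B'\cap\pom$. So (b) applies, and
\[
u-k\le w\le C_0(10s/R)^\gamma\osc_{\lambda B}u
\quad\text{in }B(X,s)\cap\Omega.
\]
Let $k$ decrease to $\sup_{\lambda B\cap\pom}f$. Together with the same
estimate for $-u$, this gives \eqref{eq:range}.
\end{proof}

\subsection{Generalized H\"older spaces}

A \emph{growth function} is a non-decreasing
$\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$. The space $\Cv(E)$ is
defined like $\Ca(E)$, with $\varphi(|X-Y|)$ in the denominator. The next
result is the generalization given in \cite[Theorems~3.1 and 4.1]{CHMPZ},
without the assumption $\int_0^t\varphi(s)\,ds/s\lesssim\varphi(t)$ made there.
We deduce it from the case of powers by the usual splitting of real
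interpolation.

\begin{corollary}
Let $\Omega$ have the CDC. Let $0<\beta\le\alpha_0$, with $\alpha_0$ from
Section~\ref{sec:well} or from Proposition~\ref{prop:range}. Let $\varphi$ be a
growth function with
\[
t^\beta\int_t^\infty\frac{\varphi(s)}{s^\beta}\frac{ds}s
\le C_\varphi\varphi(t),\qquad t>0.
\]
Then Theorems~\ref{thm:well} and \ref{thm:ill} hold with $\Cv$ in place of
$\Ca$, and with \eqref{eq:bound} in the form
\[
\|f\|_{\Cv(\pom)}\le\|u\|_{\Cv(\oom)}\le C\|f\|_{\Cv(\pom)}.
\]
The constant $C$ depends on $\beta$ and $C_\varphi$ instead of $\alpha$.
\end{corollary}

\begin{proof}
We may assume $C_\varphi\ge2/\beta$, so that
$\alpha:=\beta-1/C_\varphi\in(0,\alpha_0)$. Put
$g(t):=\int_t^\infty\varphi(s)s^{-\beta-1}ds$. The hypothesis says that
$g(t)\le-C_\varphi tg'(t)$ a.e., so $t^{1/C_\varphi}g(t)$ is non-increasing.
For $s\ge t$ it follows that
$\varphi(s)\le s^\beta g(s)\le C_\varphi(s/t)^\alpha\varphi(t)$. Hence
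\begin{equation}\label{eq:phi}
\varphi(s)\le\varphi(t)+N_ts^\alpha\quad\text{for all }s,t>0,
\qquad N_t:=C_\varphi\varphi(t)t^{-\alpha}.
\end{equation}

Constant data are trivial, so let $\|f\|_{\Cv(\pom)}=1$. For $x\in\pom$ put
$f_t(x):=\inf_{y\in\pom}(f(y)+N_t|x-y|^\alpha)$. By \eqref{eq:phi},
\[
f-\varphi(t)\le f_t\le f\qquad\text{and}\qquad\|f_t\|_{\Ca(\pom)}\le N_t.
\]
In particular $f$ is $\omega_L^X$-integrable. Let $u$ and $u_t$ be given by
\eqref{eq:ill} for $f$ and $f_t$, and equal to these data on $\pom$. That
formula integrates the datum against a probability measure, so
$|u-u_t|\le\varphi(t)$ on $\oom$. Letting $t\to0$ shows that $u$ is a solution.
For distinct $X,Y\in\oom$, the choice $t=|X-Y|$ gives
\[
|u(X)-u(Y)|\le2\varphi(t)+C_\alpha N_tt^\alpha
=(2+C_\alpha C_\varphi)\,\varphi(|X-Y|).
\]

By \eqref{eq:phi} with $t=1$, functions in $\Cv(\Omega)$ are
$O(1+|X|^\alpha)$, so the uniqueness proof in Section~\ref{sec:unique} applies
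unchanged. By \eqref{eq:phi} with $s=1$, we have
$\varphi(t)\gtrsim\varphi(1)\min\{t^\alpha,1\}$. So the bounded function
$u_0\in\Ca(\oom)$ lies in $\Cv(\oom)$, which gives non-uniqueness in the
setting of Theorem~\ref{thm:ill}.
\end{proof}

\begin{remark}
The seminorms of $u$ in $\Cv(\Omega)$ and $\Cv(\oom)$ are comparable by
\eqref{eq:phi}, and equal if $\varphi$ is right-continuous. In general the
closure is needed to have constant one in the lower bound. For example, let
$\Omega$ consist of two balls at distance $1$, with $f=0$ on one sphere and
$f=1$ on the other. Then $\|f\|_{\Cv(\pom)}=1/\varphi(1)$, while
$\|u\|_{\Cv(\Omega)}=1/\varphi(1+)$.
\end{remark}

\begin{thebibliography}{CHMPZ}

\bibitem[Ai]{Ai} H.~Aikawa, \emph{H\"older continuity of the Dirichlet solution
for a general domain}, Bull. London Math. Soc. \textbf{34} (2002), 691--702.

\bibitem[AS]{AS} H.~Aikawa and N.~Shanmugalingam, \emph{H\"older estimates of
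$p$-harmonic extension operators}, J. Differential Equations \textbf{220}
(2006), 18--45.

\bibitem[An]{An} A.~Ancona, \emph{On strong barriers and an inequality of Hardy
for domains in $\mathbb R^n$}, J. London Math. Soc. (2) \textbf{34} (1986),
274--290.

\bibitem[CHMPZ]{CHMPZ} M.~Cao, P.~Hidalgo-Palencia, J.~M.~Martell,
C.~Prisuelos-Arribas and Z.~Zhao, \emph{Elliptic operators in rough sets, and
the Dirichlet problem with boundary data in H\"older spaces},
arXiv:2311.03270.

\bibitem[GZ]{GZ} R.~Gariepy and W.~P.~Ziemer, \emph{A regularity condition at
the boundary for solutions of quasilinear elliptic equations}, Arch. Rational
Mech. Anal. \textbf{67} (1977), 25--39.

\bibitem[GT]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Ha]{Ha} T.~Hara, \emph{Global H\"older solvability of linear and
quasilinear Poisson equations}, arXiv:2311.09701.

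\bibitem[HKM]{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear
potential theory of degenerate elliptic equations}, Oxford University Press,
1993.

\bibitem[HHK]{HHK} P.~Hidalgo-Palencia, C.~Hutcheson and J.~Kasel, \emph{The
parabolic Dirichlet problem with continuous and H\"older boundary data, and
rough coefficients}, arXiv:2510.04833.

\bibitem[KLW]{KLW} M.~Kim, S.-C.~Lee and M.~Weidner, \emph{Capacitary estimates
for solutions to nonlocal Dirichlet problems}, arXiv:2608.09503.

\bibitem[LSW]{LSW} W.~Littman, G.~Stampacchia and H.~F.~Weinberger,
\emph{Regular points for elliptic equations with discontinuous coefficients},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem[MMM]{MMM} J.~J.~Mar\'in, J.~M.~Martell and M.~Mitrea, \emph{The
generalized H\"older and Morrey-Campanato Dirichlet problems for elliptic
systems in the upper-half space}, arXiv:1804.07623.

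\bibitem[Ma1]{Ma1} V.~G.~Maz'ya, \emph{On the continuity at a boundary point of
solutions of quasi-linear elliptic equations}, Vestnik Leningrad. Univ.
\textbf{25} (1970), no.~13, 42--55.

\bibitem[Ma2]{Ma2} V.~G.~Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

\bibitem[Mc]{Mc} E.~J.~McShane, \emph{Extension of range of functions}, Bull.
Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[Mo]{Mo} J.~Moser, \emph{A new proof of De Giorgi's theorem concerning
the regularity problem for elliptic differential equations}, Comm. Pure Appl.
Math. \textbf{13} (1960), 457--468.

\end{thebibliography}

\end{document}
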